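\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ot}{\otimes}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\fb}{\overline{\mathfrak{f}}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}

\numberwithin{equation}{section}

\title[Twisted forms of differential Lie algebras]
{Twisted forms of differential Lie algebras over $\CC(t)$:\\ an elementary proof}
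\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Masuoka and Shimada determined the twisted forms of the differential Lie algebra
$\g_0\ot_\CC\CC(t)$, where $\g_0$ is a complex simple Lie algebra. We give a short proof
of their theorem which treats all types at once. Taylor's formula removes the differential
operator from the problem, and what is left follows from textbook Lie theory and a count of
equations. The proof uses no cohomology, torsors or Hopf algebras, and it does not rely on
Steinberg's vanishing theorem.
\end{abstract}

\maketitle

\section{Introduction---the problem and its answer}\label{sec:intro}

All rings are commutative and unital. We write $K=\CC(t)$ and fix an algebraic closure $\Kb$.
For a $K$-Lie algebra $\f$ we put $\fb=\f\ot_K\Kb$.

A \emph{$\delta$-ring} is a ring $R$ with a derivation $\delta$; on $K$ we take $\delta=d/dt$.
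A \emph{$\delta$-$R$-Lie algebra} is an $R$-Lie algebra $\g$ with an additive map
$\delta:\g\to\g$ obeying
\begin{equation}\label{eq:Leibniz}
\delta(aX)=(\delta a)X+a\,\delta X,\qquad \delta[X,Y]=[\delta X,Y]+[X,\delta Y]
\end{equation}
for $a\in R$ and $X,Y\in\g$. Its base extension along a map of $\delta$-rings carries the
operator $\delta(X\ot r)=\delta X\ot r+X\ot\delta r$. For $\delta$-$K$-Lie algebras $\f$ and
$\g$, one calls $\f$ a \emph{twisted form} of $\g$ if there is a $\delta$-ring map $K\to R$,
$R\neq0$, such that $\f\ot_KR\simeq\g\ot_KR$ as $\delta$-$R$-Lie algebras.

Fix a finite-dimensional complex simple Lie algebra $\g_0$, and write
$\g_0(R)=\g_0\ot_\CC R$, with $\delta$ acting on the second factor. The following was asked by
A.~Pianzola; see \cite{MS}.

\begin{problem}
Which $\delta$-$K$-Lie algebras are twisted forms of $\g_0(K)$?
\end{problem}

Let $\Gamma$ be the automorphism group of the Dynkin diagram of $\g_0$. It is $\mathfrak{S}_3$
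in type $\mathrm{D}_4$, it is $\mathbb{Z}_2$ in types $\mathrm{A}_\ell$ $(\ell\ge2)$,
$\mathrm{D}_\ell$ $(\ell\ge5)$ and $\mathrm{E}_6$, and it is trivial otherwise. We fix Chevalley
generators of $\g_0$ and let $\Gamma$ act on $\g_0$ by permuting them.

Let $L/K$ be a Galois field extension whose group is identified with a subgroup $G$ of
$\Gamma$. The derivation $\delta$ has a unique extension to $L$, which therefore commutes
with $G$. Hence the invariants $\g_0(L)^G$ of the diagonal action on $\g_0\ot_\CC L$ form a
$\delta$-$K$-Lie algebra. Galois descent for vector spaces \cite[Section 18]{KMRT} gives
\begin{equation}\label{eq:descent}
\g_0(L)^G\ot_KL\simeq\g_0(L).
\end{equation}

\begin{definition}[\cite{MS}]
Two $\delta$-$K$-Lie algebras $(\f,\delta)$ and $(\f',\delta')$ are \emph{quasi-isomorphic} if
$(\f,\delta+\ad D)\simeq(\f',\delta')$ for some $D\in\f$.
\end{definition}

\begin{theorem}[{Masuoka and Shimada \cite[Theorem 1.5]{MS}}]\label{thm}
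The twisted forms of $\g_0(K)$ are exactly the $\delta$-$K$-Lie algebras that are
quasi-isomorphic to a member of the following list.
\begin{itemize}
\item[\textup{(1)}] For $\Gamma=\{1\}$\textup{:} $\g_0(K)$.
\item[\textup{(2)}] For $\Gamma=\mathbb{Z}_2$\textup{:} $\g_0(K)$, and $\g_0(L)^{\Gamma}$ with
$L/K$ a quadratic field extension.
\item[\textup{(3)}] For $\Gamma=\mathfrak{S}_3$\textup{:} $\g_0(K)$, and $\g_0(L)^{G}$ with
$L/K$ a Galois field extension with group $G=\mathbb{Z}_2$, $\mathbb{Z}_3$ or $\mathfrak{S}_3$.
\end{itemize}
\end{theorem}

Any two embeddings of a given group into $\Gamma$ are conjugate. Indeed, in $\mathfrak{S}_3$
elements of equal order are conjugate and all automorphisms are inner. If $\gamma\in\Gamma$
conjugates one embedding of $\Gal(L/K)$ into another, then $\gamma\ot\id_L$ is an isomorphism
between the two $\delta$-$K$-Lie algebras of invariants. So $\g_0(L)^G$ depends, up to
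isomorphism, only on $L$. In each of the three cases the list thus consists of \emph{all} the
algebras $\g_0(L)^G$, including $\g_0(K)$ for $G=\{1\}$, and we need not separate the cases.

The only earlier proof known to us is the original one. It classifies twisted forms by a
differential Amitsur cohomology, and passes from torsors to Lie algebras by Schauenburg's
bi-Galois theory. It then applies Steinberg's theorem \cite{St}, that $H^1(K,\mathsf{F})$ is
trivial for every connected affine algebraic $K$-group $\mathsf{F}$, and ends with a
case-by-case study of Galois algebras. None of these is used below.

Section \ref{sec2} shows that neither being a twisted form nor being quasi-isomorphic depends
on $\delta$. Section \ref{sec3} solves the remaining problem about ordinary Lie algebras.
Section \ref{sec4} deduces the theorem. It also shows that $L$ is determined by the twisted form,
and that $\Gamma$ may act on $\g_0$ through any lifting of the outer automorphisms.
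The ingredients are classical, and are credited in Remarks \ref{rem:Taylor} and
\ref{rem:Springer}. Our contribution is to show that they suffice.

\section{Removing the differential operator}\label{sec2}

\subsection{Twisted forms}
Let $\Omega=\Kb[[u]]$, with the derivation $d/du$. The Taylor expansion
$a(t)\mapsto a(t+u)$, that is,
\[
\tau:K\to\Omega,\qquad \tau(a)=\sum_{n\ge0}(\delta^na)\frac{u^n}{n!},
\]
is a map of $\delta$-rings. We denote base extension along $\tau$ by $\ot_\tau\Omega$.

\begin{lemma}\label{lem:Taylor}
If $\f$ is a finite-dimensional $\delta$-$K$-Lie algebra, then
\[
\f\ot_\tau\Omega\simeq\big(\,\fb[[u]],\,d/du\big)\quad\text{as $\delta$-$\Omega$-Lie algebras.}
\]
\end{lemma}

\begin{proof}
Define $T:\f\to\fb[[u]]$ by $T(X)=\sum_{n\ge0}(\delta^nX)u^n/n!$. Then
$T(\delta X)=\frac{d}{du}T(X)$, and iterating \eqref{eq:Leibniz} gives
\[
T(aX)=\tau(a)T(X),\qquad T[X,Y]=[TX,TY].
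\]
So $X\ot r\mapsto r\,T(X)$ is a well-defined morphism of $\delta$-$\Omega$-Lie algebras.
A $K$-basis of $\f$ provides an $\Omega$-basis of each side. In these bases the matrix of the
morphism is the identity modulo $u$, and is therefore invertible.
\end{proof}

\begin{prop}\label{prop:forms}
Let $\g$ be a finite-dimensional $\delta$-$K$-Lie algebra. A $\delta$-$K$-Lie algebra $\f$ is a
twisted form of $\g$ if and only if $\fb\simeq\overline{\g}$ as ordinary $\Kb$-Lie algebras.
\end{prop}

\begin{proof}
Either condition forces $\dim\f=\dim\g$. If $\fb\simeq\overline{\g}$, then
$\f\ot_\tau\Omega\simeq\g\ot_\tau\Omega$ by Lemma \ref{lem:Taylor}.

Conversely, let $P$ be the matrix, in $K$-bases of $\f$ and $\g$, of an isomorphism
$\f\ot_KR\to\g\ot_KR$ with $R\ne0$. The entries of $P$ and $P^{-1}$ generate a non-zero finitely
generated $K$-algebra. By the Nullstellensatz it admits a $K$-algebra map to $\Kb$. The image of
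$P$ is invertible, and it still preserves brackets, since this condition is a system of
polynomial equations over $K$.
\end{proof}

\subsection{Quasi-isomorphisms}
From now on, semisimple Lie algebras are understood to be finite-dimensional.

\begin{lemma}\label{lem:quasi}
Two $\delta$-$K$-Lie algebras that are semisimple as $K$-Lie algebras are quasi-isomorphic if
and only if they are isomorphic as $K$-Lie algebras.
\end{lemma}

\begin{proof}
``Only if'' is clear. For ``if'', let $\delta$ and $\delta'$ be two operators satisfying
\eqref{eq:Leibniz} on the same Lie algebra. Then $\delta'-\delta$ is a $K$-linear derivation.
Every derivation of a semisimple Lie algebra in characteristic zero is inner
\cite[I, \S6.1]{B}, so $\delta'=\delta+\ad D$ for some $D$.
\end{proof}

\begin{rem}\label{rem:Taylor}
\begin{itemize}
\item[(1)] The map $\tau$ is the universal Taylor morphism of Umemura's Galois theory, with
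coefficients extended to $\Kb$; see \cite[Section 2.2.1]{MSU}. It is a familiar device for
turning algebraic solutions into differential ones; see \cite{LT}, for example.
\item[(2)] The observation behind Lemma \ref{lem:quasi} appears in Pianzola's description of the
derivations of twisted forms \cite[Example 4.9]{P}.
\item[(3)] Tsui and Wang \cite{TW} give another cohomological classification of twisted forms of
differential objects, based on Picard-Vessiot theory.
\end{itemize}
\end{rem}

\section{Semisimple Lie algebras over $\CC(t)$}\label{sec3}

No differential operator occurs in this section.

\subsection{Standard facts}
Let $\s$ be a semisimple Lie algebra over a field $k$ of characteristic zero, and let $\z(x)$
denote the centralizer in $\s$ of an element $x$. Recall that being semisimple, and being a Cartan
subalgebra, can be tested after any extension of $k$. All Cartan subalgebras of $\s$ have the
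same dimension, the \emph{rank}. We use the following textbook facts.

\begin{itemize}
\item[(F1)] (Jordan decomposition \cite[I, \S6.3]{B}.) Each $x\in\s$ is a sum $x_s+x_n$ of
commuting elements of $\s$, with $\ad x_s$ semisimple and $\ad x_n$ nilpotent.

\item[(F2)] (Centralizers \cite[VII, \S\S1--2]{B}.) If $\ad x$ is semisimple, then $\z(x)$ is
reductive and includes a Cartan subalgebra of $\s$. Hence either $\z(x)$ is a Cartan subalgebra,
or $[\z(x),\z(x)]$ is non-zero and semisimple.

\item[(F3)] (Jacobson-Morozov theorem and $\mathfrak{sl}_2$-modules
\cite[VIII, \S11.2 and \S1]{B}.) A non-zero element $x$ with $\ad x$ nilpotent lies in a
subalgebra isomorphic to $\mathfrak{sl}_2(k)$. On any finite-dimensional
$\mathfrak{sl}_2(k)$-module, $\operatorname{diag}(1,-1)$ is diagonalizable with integer
eigenvalues.

\item[(F4)] (Chevalley generators \cite[Sections 14, 16 and 18]{H}.) Let $k$ be algebraically
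closed. Choose a Cartan subalgebra, a set $\Pi$ of simple roots, and a non-zero root vector
$e_\alpha$ for each $\alpha\in\Pi$. There is a unique root vector $f_\alpha$ for $-\alpha$ with
$[[e_\alpha,f_\alpha],e_\alpha]=2e_\alpha$. The system $(e_\alpha,f_\alpha)_{\alpha\in\Pi}$
generates $\s$, and
\begin{equation}\label{eq:Cartan}
[[e_\alpha,f_\alpha],e_\beta]=a_{\alpha\beta}\,e_\beta,
\end{equation}
where the $a_{\alpha\beta}$ are the Cartan integers. Any two systems obtained in this way differ,
after re-indexing, by an automorphism of $\s$.
\end{itemize}

The one special property of $K$ that we need is Tsen's.

\begin{itemize}
\item[(T)] A homogeneous polynomial over $K$ of degree $d$ in $n$ variables, with $0<d<n$, has a
non-trivial zero in $K^n$.
\end{itemize}

To see this, clear denominators, so that the coefficients lie in $\CC[t]$ and have degree at most
$c$, say. Substitute for the variables unknown polynomials in $t$ of degree at most $N$. This
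gives at most $dN+c+1$ homogeneous equations in $n(N+1)$ complex unknowns. For large $N$ the
unknowns outnumber the equations, so there is a non-zero solution.

\subsection{A regular element with integer eigenvalues}

\begin{lemma}[Springer]\label{lem:sl2}
Every non-zero semisimple $K$-Lie algebra $\s$ has a subalgebra isomorphic to
$\mathfrak{sl}_2(K)$.
\end{lemma}

\begin{proof}
Passing to a subalgebra, we may assume that $\s$ has no proper non-zero semisimple subalgebra.
Let $n$ be its dimension and $r$ its rank, so that $0<r<n$. The coefficient of $\lambda^r$ in
$\det(\lambda-\ad x)$ is a homogeneous polynomial of degree $n-r$ in the $n$ coordinates of $x$.
By (T) it vanishes at some $x\ne0$.

Suppose that $\ad x$ is semisimple. Then $\dim\z(x)$ is the order of vanishing of
$\det(\lambda-\ad x)$ at $\lambda=0$, which is not $r$. So $\z(x)$ is not a Cartan subalgebra,
and by (F2) it includes a non-zero semisimple subalgebra. That subalgebra is proper, since $\s$
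has zero center. This contradicts our assumption. Hence $x_n\neq0$ in (F1), and (F3) applies
to $x_n$.
\end{proof}

Call an element $h$ of a semisimple $K$-Lie algebra \emph{integral} if $\ad h$ is diagonalizable
with integer eigenvalues. For example, $0$ is integral.

\begin{lemma}\label{lem:regular}
Every semisimple $K$-Lie algebra $\f$ contains an integral element whose centralizer is a Cartan
subalgebra.
\end{lemma}

\begin{proof}
Choose an integral $h$ with $\dim\z(h)$ least, and suppose that $\z(h)$ is not a Cartan
subalgebra. By (F2) and Lemma \ref{lem:sl2}, $\z(h)$ includes a copy of $\mathfrak{sl}_2(K)$.
The element $h'=\operatorname{diag}(1,-1)$ of this copy is integral in $\f$ by (F3), and it is
not central in $\z(h)$. Since $[h,h']=0$, the maps $\ad h$ and $\ad h'$ are simultaneously
diagonalizable. Take an integer $N$ exceeding the absolute values of all eigenvalues of $\ad h'$.
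Then $Nh+h'$ is integral, and
\[
\z(Nh+h')=\z(h)\cap\z(h')\subsetneq\z(h).
\]
This contradicts the choice of $h$.
\end{proof}

\subsection{Generators permuted by the Galois group}
Put $\GG=\Gal(\Kb/K)$.

\begin{prop}\label{prop:ordinary}
Let $\f$ be a $K$-Lie algebra with $\fb\simeq\g_0(\Kb)$. Then $\f\simeq\g_0(L)^G$ as $K$-Lie
algebras, for some Galois extension $L/K$ with group $G\subset\Gamma$.
\end{prop}

\begin{proof}
The algebra $\f$ is semisimple. Take $h\in\f$ as in Lemma \ref{lem:regular}, put $\h=\z(h)$, and
let
\[
\fb=\overline{\h}\oplus\bigoplus_\alpha\fb_\alpha
\]
be the root decomposition. Each $\alpha(h)$ is a non-zero integer, so the roots with
$\alpha(h)>0$ form a positive system. Let $\Pi$ be its set of simple roots.

The group $\GG$ acts on $\fb=\f\ot_K\Kb$ by semilinear automorphisms, with invariants $\f$.
An element $\sigma\in\GG$ preserves $\overline{\h}$, and it maps $\fb_\alpha$ onto
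$\fb_{\sigma\alpha}$, where $\sigma\alpha=\sigma\circ\alpha\circ\sigma^{-1}$. This action on
roots is additive, and $(\sigma\alpha)(h)=\alpha(h)$. It therefore preserves $\Pi$.

For each $\alpha\in\Pi$, the elements of $\f$ with zero component in $\fb_\alpha$ form a proper
$K$-subspace, because $\f$ spans $\fb$. As $K$ is infinite, some $v\in\f$ lies outside these
finitely many subspaces. Let $e_\alpha\neq0$ be the component of $v$ in $\fb_\alpha$, and let
$f_\alpha$ be as in (F4). From $\sigma v=v$, and then from the uniqueness of $f_\alpha$, we get
\begin{equation}\label{eq:permute}
\sigma e_\alpha=e_{\sigma\alpha},\qquad\sigma f_\alpha=f_{\sigma\alpha}
\qquad(\sigma\in\GG,\ \alpha\in\Pi).
\end{equation}

By (F4) we can identify $\fb$ with $\g_0(\Kb)$ so that the $e_\alpha,f_\alpha$ become the fixed
Chevalley generators of $\g_0$. Applying $\sigma$ to \eqref{eq:Cartan} gives
$a_{\sigma\alpha,\sigma\beta}=a_{\alpha\beta}$. So $\GG$ acts on $\Pi$ through a homomorphism
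$\rho:\GG\to\Gamma$. The action of $\sigma$ on $\fb=\g_0\ot_\CC\Kb$ is now
$\rho(\sigma)\ot\sigma$, since both maps are $\sigma$-semilinear automorphisms and they agree on
the generators by \eqref{eq:permute}.

The kernel of $\rho$ is open, being the common stabilizer of the finitely many vectors
$e_\alpha\in\f\ot_K\Kb$. Its fixed field $L$ is thus Galois over $K$ with group $G=\rho(\GG)$.
Taking invariants in two steps, we obtain
\[
\f=\big(\,\fb^{\,\ker\rho}\big)^{G}=\g_0(L)^G.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:Springer}
The statements of this section are known. Lemma \ref{lem:regular} implies that semisimple $K$-Lie
algebras are quasi-split, and Proposition \ref{prop:ordinary} is the usual description of
quasi-split forms. The proposition also follows from Steinberg's theorem
\cite[Chapter III, \S2]{Se}, so a reader who grants that theorem, as \cite{MS} does, may omit
this section. The idea of applying (T) to the coefficient of $\lambda^r$ is Springer's; we recall
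it from Serre's account of $(\mathrm{C}_1)$-fields of characteristic zero in the same chapter.
The proof of Lemma \ref{lem:regular} imitates the standard use of a maximal split torus.
\end{rem}

\section{Proof of the theorem and a complement}\label{sec4}

\subsection{Proof of Theorem \ref{thm}}
For a $\delta$-$K$-Lie algebra $\f$, consider the following conditions.
\begin{itemize}
\item[(a)] $\f$ is a twisted form of $\g_0(K)$.
\item[(b)] $\fb\simeq\g_0(\Kb)$ as $\Kb$-Lie algebras.
\item[(c)] $\f$ is isomorphic, as a $K$-Lie algebra, to some $\g_0(L)^G$.
\item[(d)] $\f$ is quasi-isomorphic to some $\g_0(L)^G$.
\end{itemize}
Proposition \ref{prop:forms} gives (a)$\Leftrightarrow$(b). Proposition \ref{prop:ordinary}
gives (b)$\Rightarrow$(c), and \eqref{eq:descent} gives (c)$\Rightarrow$(b). Each $\g_0(L)^G$ is
semisimple by \eqref{eq:descent}, so Lemma \ref{lem:quasi} gives (c)$\Leftrightarrow$(d).
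The theorem is the equivalence of (a) and (d).\qed

\subsection{The choice of the action, and uniqueness of $L$}
Recall from \cite[VIII, \S5]{B} that
\[
\Aut(\g_0(k))=\operatorname{Int}(\g_0(k))\rtimes\Gamma\qquad(k=\CC\text{ or }\Kb),
\]
where $\operatorname{Int}$ is generated by the maps $\exp(\ad x)$ with $\ad x$ nilpotent. Let
$\pi$ be the projection onto $\Gamma$. By a \emph{lifting} we mean a homomorphism
$\iota:\Gamma\to\Aut(\g_0)$ with $\pi\iota=\id$. So far we have used the standard lifting, which
permutes Chevalley generators. The explicit formulas in \cite[Section 4.6]{MS} use others as well,
such as $X\mapsto-{}^tX$ on $\mathfrak{sl}_n(\CC)$. The definition of $\g_0(L)^G$ and the
isomorphism \eqref{eq:descent} apply to any lifting, and the next result shows that
Theorem \ref{thm} does too.

\begin{prop}
Let $\g_0(L)^G$ and $\g_0(L')^{G'}$, with $L,L'\subset\Kb$, be formed using liftings $\iota$ and
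$\iota'$. They are quasi-isomorphic if and only if $L=L'$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:quasi} we may ignore $\delta$. Let $\rho,\rho':\GG\to\Gamma$ be given by
restriction to $L$ and $L'$. By \eqref{eq:descent}, an isomorphism between the two algebras
extends to some $\phi\in\Aut(\g_0(\Kb))$ which intertwines $\iota\rho(\sigma)\ot\sigma$ with
$\iota'\rho'(\sigma)\ot\sigma$ for all $\sigma\in\GG$. That is,
\[
\phi\circ\iota\rho(\sigma)=\iota'\rho'(\sigma)\circ{}^\sigma\!\phi,\qquad
\text{where }\ {}^\sigma\!\phi=(\id\ot\sigma)\,\phi\,(\id\ot\sigma)^{-1}.
\]
Conjugation by $\id\ot\sigma$ preserves $\operatorname{Int}$ and fixes each element of $\Gamma$,
so $\pi({}^\sigma\!\phi)=\pi(\phi)$. Applying $\pi$ shows that $\rho$ and $\rho'$ are conjugate.
They then have the same kernel, and $L=L'$.

Conversely, let $L=L'$. By \eqref{eq:descent} and Proposition \ref{prop:ordinary}, each of the two
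algebras is isomorphic to one formed with the standard lifting, and by the first part its field is
again $L$. We saw after Theorem \ref{thm} that such an algebra depends only on $L$.
\end{proof}

\end{document}
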